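\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\textup{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\den}{den}

\begin{document}

\begin{center}
{\Large\textbf{On the quantum modularity of sums of fractional parts:\\[1mm] a proof of Borda's continuity conjecture}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sum $S_N(r)=\sum_{n=1}^N(\{nr\}-1/2)$ is the basic example of a Birkhoff sum over a circle rotation. For rational $r$, let $J_p(r)$ be the $\ell^p$-norm of $e^{S_N(r)}$ over a period, where $-\infty\le p\le\infty$ and $p\neq0$. The cases $p=\pm\infty$ encode the maximum and the minimum of the sum. In analogy with a conjecture of Zagier on the figure-eight knot, Borda conjectured that $h_p(r)=\log(J_p(r)/J_p(T^2r))$, where $T$ is the Gauss map, has a limit at every irrational. He proved this when suitable partial quotients are unbounded. We prove the conjecture for all irrationals and all $p$, with an error term that is exponentially small in the number of common partial quotients. For $p=\pm\infty$ we obtain a closed formula. We also show that the modular quotients of $J_p$ are continuous from one side at the rationals, the side being determined by the sign of $p$.
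\end{abstract}

\section{Introduction and statement of results}

The sum
\[
S_N(\alpha)=\sum_{n=1}^N\left(\{n\alpha\}-\frac12\right)
\]
is among the oldest objects in the theory of uniform distribution. It is the error term in the count of lattice points in a right-angled triangle, and it is the simplest Birkhoff sum of a discontinuous function over a circle rotation. Its dependence on the continued fraction expansion of $\alpha$ was uncovered by Hardy and Littlewood \cite{HL}, Hecke \cite{He} and Ostrowski \cite{Os}. For later developments we refer to the monograph \cite{Be} and the papers \cite{BrSh,Sch}.

More recently this sum has been connected with quantum modular forms. In Zagier's terminology \cite{Za}, these are functions $f$ on $\Q$ which may be wildly irregular, but for which $f(r)-f(\gamma r)$ has some analytic regularity for all $\gamma\in\SL$. One of his examples is the logarithm of a quantum invariant of the figure-eight knot, which is a sum of exponentials of the Birkhoff sums of $\log|2\sin\pi x|^2$. Zagier's conjecture that its modular differences are continuous at the irrationals was proved by Aistleitner and Borda \cite{AB} in the case of unbounded partial quotients, and by Aistleitner and Hauke \cite{AH} in the remaining case.

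Borda \cite{Bo} discovered that the sums $S_N$ lead to a similar structure. For a rational $r$ with denominator $q$ and a real $p\ne0$, set
\[
J_p(r)=\Biggl(\sum_{N=0}^{q-1}e^{pS_N(r)}\Biggr)^{1/p},\qquad
J_\infty(r)=\max_{0\le N<q}e^{S_N(r)},\qquad
J_{-\infty}(r)=\min_{0\le N<q}e^{S_N(r)} .
\]
Writing $Tr=\{1/r\}$, $T0=0$ for the Gauss map, he studied the function
\[
h_p(r)=\log\frac{J_p(r)}{J_p(T^2r)},\qquad r\in\Q\cap(0,1).
\]
By telescoping, $\log J_p(r)$ is a sum of values of $h_p$ along the Euclidean algorithm, and Borda used this to derive limit laws for the extreme values of $S_N$. He conjectured that $h_p$ extends to a function of a real variable which is continuous at every irrational. Our main result confirms this in a quantitative form.

\begin{thm}\label{thm_main}
Let $-\infty\le p\le\infty$, $p\ne0$. Then $h_p(r)$ has a finite limit as $r\to\alpha$ through the rationals, for every irrational $\alpha\in(0,1)$. More precisely, there is $\theta=\theta(p)\in(0,1)$ such that
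\[
|h_p(r)-h_p(\tilde r)|\le C\theta^K
\]
whenever $r,\tilde r\in\Q\cap(0,1)$ have the same first $K\ge2$ partial quotients $a_1,\dots,a_K$. The constant $C$ depends only on $p$, $a_1$ and $a_2$.
\end{thm}

In \cite{Bo} the existence of the limit is proved for almost all $\alpha$. The argument there factorizes $J_p$ at a large partial quotient, and it requires the partial quotients with indices of one parity, depending on the sign of $p$, to be unbounded. It therefore does not apply to any badly approximable number, and in particular not to quadratic irrationals. Theorem \ref{thm_main} needs no Diophantine hypothesis, and its rate is uniform in $a_3,a_4,\dots$.

It is convenient to work with the quotient that belongs to the generator $r\mapsto-1/r$ of $\SL$,
\[
H_p(r)=\log\frac{J_p(r)}{J_p(-1/r)},\qquad r\in\Q\setminus\{0\}.
\]
Since $J_p$ has period $1$ and $J_p(-r)=1/J_{-p}(r)$, we have
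\begin{equation}\label{symmetries}
H_p(-1/r)=-H_p(r),\qquad H_p(1/r)=H_{-p}(r),\qquad h_p(r)=H_p(r)-H_{-p}(Tr),
\end{equation}
the last identity provided that $Tr\neq0$. For $p=\pm\infty$ we can evaluate these functions exactly. Given a real $r>0$, define its \emph{backward digits} $b_1,b_2,\dots$, together with numbers $r_i$ and $w_i$, by $r_0=r$, $w_0=1$ and
\begin{equation}\label{backward}
b_i=\left\lfloor\frac1{r_{i-1}}\right\rfloor+1,\qquad r_i=b_i-\frac1{r_{i-1}}\in(0,1],\qquad w_i=r_0r_1\cdots r_{i-1}\qquad(i\ge1).
\end{equation}
Let $i_1<i_2<\cdots$ be the indices at which $b_i$ is odd, and put
\begin{equation}\label{xi_def}
\xi(r)=w_{i_1}-w_{i_2}+w_{i_3}-\cdots.
\end{equation}
For rational $r$ we eventually have $r_i=1$ and $b_i=2$, so that this is a finite, possibly empty, sum.

\begin{thm}\label{thm_exact}
Let $r>0$ be a rational with denominator $q$. Then
\[
\min_{0\le N<q}S_N(r)=\sum_{i\ge0}\frac{\xi(r_i)^2-(1-r_i)^2}{8r_i},
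\]
where the terms with $r_i=1$ vanish. Consequently
\begin{equation}\label{H_exact}
H_{-\infty}(r)=H_\infty(1/r)=\frac{\xi(r)^2-(1-r)^2}{8r}.
\end{equation}
\end{thm}

For example, $r=3/8$ has the backward digits $3,4,2,2,\dots$, and $r_1=1/3$. The formula gives $-1/12-1/6=-1/4$, which is $S_3(3/8)$.

The extreme values of $S_N$, and those of the closely related discrepancy of the sequence $(n\alpha)$, were studied by Schoissengeier \cite{Sch} and by Baxa and Schoissengeier \cite{BaSch}. Alternating signs attached to the odd partial quotients already occur in that line of work. Those papers are concerned with orders of growth, for which a bounded error term is harmless, while for the continuity problem we need an identity.

Our next result concerns the whole modular group and includes the rational points. For $h_p$, the limit from the other side in part (ii) was computed in \cite{Bo}.

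\begin{thm}\label{thm_rat}
Let $-\infty\le p\le\infty$, $p\neq0$, let $\gamma\in\SL$, and put $h_{p,\gamma}(r)=\log(J_p(r)/J_p(\gamma r))$. Let $\alpha\in\R$ with $\gamma\alpha\ne\infty$.
\begin{enumerate}
\item[(i)] If $\alpha$ is irrational, then $h_{p,\gamma}$ has a finite limit at $\alpha$.
\item[(ii)] If $\alpha$ is rational, then $h_{p,\gamma}$ is left-continuous at $\alpha$ for $p<0$, and right-continuous at $\alpha$ for $p>0$. It has a finite limit from the other side.
\end{enumerate}
Moreover, $H_\infty$ and $H_{-\infty}$ are discontinuous at every non-zero rational.
\end{thm}

Finally, the rate in Theorem \ref{thm_main} gives a true asymptotic formula at quadratic irrationals, where the growth of $J_p$ was determined in \cite{Bo} up to a bounded factor.

\begin{cor}\label{cor_quad}
Let $p$ and $\theta$ be as in Theorem \ref{thm_main}, and let $r^{(k)}$ be the $k$-th convergent of a quadratic irrational in $(0,1)$. There are $\lambda>0$ and a periodic sequence of positive numbers $A_k$ such that $J_p(r^{(k)})=A_k\lambda^k(1+O(\theta^k))$.
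\end{cor}

We add some remarks on the methods. For finite $p$ we write $H_p$ in terms of an average, starting from the classical reciprocity law for $S_N$ (see \cite{HL}), and we compare two such averages by coupling Ostrowski digits. Two ingredients of this comparison appear in \cite{AH} in the setting of sine products: a digit can be lowered at a bounded cost, and a long stretch of prescribed digits screens the lower digits from the higher ones. The coupling is of the type developed by Bressaud, Fern\'andez and Galves \cite{BFG} for chains with infinite memory. Its qualitative counterpart for a single irrational rotation is the theorem of Conze and Guivarc'h \cite{CG} on the uniqueness of quasi-invariant measures with a prescribed Radon--Nikodym derivative of bounded variation. We do not know whether $\theta$ can be chosen independently of $p$, and for finite $p$ we do not determine at which rationals the jump of $H_p$ is non-zero.

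\section{Preliminaries}\label{sec_prelim}

We write $\|x\|$ for the distance from $x$ to $\Z$, and $\den(r)$ for the denominator of a rational $r$. Let $\saw{x}=\{x\}-1/2$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$. From now on we set
\[
S_N(r,x)=\sum_{n=1}^N\saw{x+nr},\qquad S_N(r)=S_N(r,0),
\]
which agrees with the earlier definition for $N<\den(r)$. If $q=\den(r)$, then $S_N(r)$ has period $q$ in $N$. Hence there is a $1$-periodic function $\Phi_r$ on $q^{-1}\Z$, depending only on $r$ modulo $1$, such that
\begin{equation}\label{Phi}
\Phi_r(Nr)=S_N(r),\qquad \Phi_r(x+Nr)-\Phi_r(x)=S_N(r,x)\qquad(N\ge0).
\end{equation}

For the following facts on continued fractions, see \cite{RS}. Let $r=[0;a_1,\dots,a_L]\in(0,1)$ with $a_L\ge2$. We call $L$ the length of $r$. Denote the convergents by $m_j/q_j$, and put $\delta_j=(-1)^j(q_jr-m_j)\ge0$ and $\delta_{-1}=1$. Then
\begin{equation}\label{cf}
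a_j\delta_{j-1}=\delta_{j-2}-\delta_j,\qquad \delta_{j-1}\le\frac1{q_j},\qquad q_{j+2}\ge2q_j.
\end{equation}
The numbers of length greater than $K$ whose expansion starts with $a_1,\dots,a_K$ lie in an open interval of length at most $q_K^{-2}$, which contains no fraction with denominator at most $q_K$.

Every integer $0\le N<q_L$ has a unique Ostrowski expansion $N=\sum_{j=1}^Lc_jq_{j-1}$. Its digits satisfy $0\le c_1<a_1$ and $0\le c_j\le a_j$, with $c_{j-1}=0$ whenever $c_j=a_j$, and all such strings of digits occur. We use two classical results. The first is the explicit formula
\begin{equation}\label{ostrowski}
S_N(r)=\frac12\sum_{j=1}^L(-1)^jc_j\Biggl(1-\delta_{j-1}\Bigl(1+c_jq_{j-1}+2\sum_{i<j}c_iq_{i-1}\Bigr)\Biggr),
\end{equation}
which goes back to Ostrowski \cite{Os}; see \cite{BrSh} for this form. It is usually stated for irrationals, and carries over to $r$ because $S_N$ is continuous at $r$ for $N<q_L$. The second is the Denjoy--Koksma inequality \cite[Chapter VI]{Her}. Since $\saw{\cdot}$ has mean zero and total variation $2$ on $\R/\Z$, it reads
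\begin{equation}\label{DK}
|S_{q_j}(r,x)|\le2\qquad\text{for all } x\in\R,\ 0\le j\le L.
\end{equation}

Fix $1\le j<L$ and the digits $c_{j+1},\dots,c_L$. The integers with these digits are the numbers $N_j+n$, $0\le n<\ell_j$, where $N_j=\sum_{i>j}c_iq_{i-1}$, and where $\ell_j=q_j$ if $c_{j+1}<a_{j+1}$ and $\ell_j=q_{j-1}$ otherwise. Put
\begin{equation}\label{t_def}
t_j=\sum_{i>j}c_i(q_{i-1}r-m_{i-1})=\sum_{i>j}(-1)^{i-1}c_i\delta_{i-1}.
\end{equation}
Then
\begin{equation}\label{block}
S_{N_j+n}(r)=S_{N_j}(r)+S_n(r)+nt_j,\qquad N_jr\equiv t_j \pmod 1,\qquad |t_j|\le\frac1{q_j}.
\end{equation}
The first identity is read off from \eqref{ostrowski}. The bound follows from \eqref{cf} by summing the positive and the negative terms of \eqref{t_def} separately.

We also need a few properties of the backward expansion \eqref{backward}. We have $b_1\ge1$ and $b_i\ge2$ for $i\ge2$. The sequence $w_1,w_2,\dots$ is non-increasing, and $b_i\ge3$ implies $r_{i-1}\le1/2$. In particular the series \eqref{xi_def} converges, and
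\begin{equation}\label{xi_bound}
0\le\xi(r)\le r.
\end{equation}
For rational $r$ we have $\den(r_i)=r_{i-1}\den(r_{i-1})$. So there is a least $n\ge1$ with $r_n=1$, and $w_n=1/\den(r)$.

By \eqref{backward}, $w_{i+1}=b_iw_i-w_{i-1}$. Let $u_i$ be the solution of the same recursion with $u_0=0$ and $u_1=1$. By induction,
\begin{equation}\label{u_facts}
0=u_0\le u_1\le u_2\le\cdots,\qquad u_{i+1}w_i-u_iw_{i+1}=1.
\end{equation}
We define the \emph{alternating vector} $\chi^\circ$ by $\chi^\circ_{i_k}=(-1)^{k-1}$, and $\chi^\circ_i=0$ when $b_i$ is even. Thus $\xi(r)=\sum_i\chi_i^\circ w_i$, and more generally
\begin{equation}\label{xi_tail}
\sum_{j>i}\chi^\circ_jw_j=\pm w_i\,\xi(r_i)\qquad(i\ge0).
\end{equation}

The two kinds of expansion are related by a well-known rule. If $r=[0;a_1,\dots,a_L]$, and $2^{[k]}$ denotes $k$ repetitions of the digit $2$, then the backward digits of $r$ and of $1/r$ begin with
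\begin{equation}\label{dictionary}
a_1+1,\ 2^{[a_2-1]},\ a_3+2,\ 2^{[a_4-1]},\ \dots\qquad\text{and}\qquad 1,\ 2^{[a_1-1]},\ a_2+2,\ 2^{[a_3-1]},\ \dots,
\end{equation}
respectively, as long as only partial quotients $a_j$ with $j<L$ are involved. Indeed, the first step leads to $1-Tr$ and to $1-r$, respectively. A number $1-1/y$ with $y>2$ has first digit $2$ and is mapped to $1-1/(y-1)$. The number $1-1/(1+t)$ with $0<t<1$ has first digit $\lfloor1/t\rfloor+2$ and is mapped to $1-Tt$.

\section{The heuristic picture}\label{sec_heur}

This section only explains the plan, and the proofs do not rely on it. Suppose first that $p$ is finite, and choose $N<\den(r)$ at random with probability proportional to $e^{pS_N(r)}$. The reciprocity law matches the terms of $J_p(-1/r)^p$ with terms of $J_p(r)^p$, up to a factor which depends only on the point $Nr$ of the circle. So $e^{-pH_p(r)}$ is the expectation of an explicit function of this point. The point is determined to high accuracy by the lowest Ostrowski digits of $N$. We therefore have to show that the law of these digits hardly depends on the distant partial quotients of $r$.

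Given $r$ and $\tilde r$, we reveal the digits of the two random integers from the top down, and try to make them agree. By \eqref{block}, the digits above position $j$ act on those below only through the length $\ell_j$ and the factor $e^{pnt_j}$. As $|nt_j|\le1$, this influence is bounded however large the partial quotients are, so every attempt has a chance of success. Once the two strings have agreed for $m$ steps, the two factors differ by $O(2^{-m/2})$. These errors are summable, so with positive probability the agreement lasts to the end. There is room for many attempts, and the probability that none of them succeeds is exponentially small.

For $p=\pm\infty$ the digits do not lose their memory in this way. In suitable coordinates $S_N(r)$ is, up to a constant, a positive definite quadratic form in an integer vector $\chi$ whose entries have prescribed parities. The minimum turns out to be attained when the odd entries are $+1$ and $-1$ in turn. One distant sign then determines all the others, so that there is long-range order. However, $H_{-\infty}$ does not notice a simultaneous change of all signs. To prove that the alternating pattern is optimal, we write the form as a non-negative combination of the squares $(\chi_i+\dots+\chi_j)^2$, all of which are minimized at once.

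\section{Proofs}\label{sec_proofs}

In Sections \ref{sub_avg} and \ref{sub_ext} we state the auxiliary results. The theorems are deduced from them in Section \ref{sub_assuming}, and the lemmas are proved in Section \ref{sub_tech}.

\subsection{The modular quotient as an average}\label{sub_avg}

For $r>0$ let
\[
Q_r(x)=\frac{x(1-r-x)}{2r}=\frac{(1-r)^2-(2x+r-1)^2}{8r}.
\]
We need the reciprocity law in the following form. It will matter that the range of $x$ is longer than both $1$ and $r$.

\begin{lem}\label{lem_recip}
Let $r>0$ be a rational with denominator $q$. For all $x\in q^{-1}\Z$ with $-r<x<1$,
\[
\Phi_r(x)=\Phi_{-1/r}(x/r)-Q_r(x).
\]
\end{lem}

In the rest of this subsection $p\ne0$ is finite. For a rational $r$ with denominator $q$, let $\nu_r$ be the probability measure on $\R/\Z$ which gives mass $e^{pS_N(r)}/J_p(r)^p$ to the point $Nr$, for $0\le N<q$. For real $r>0$, let $\beta_r(x)$ be the length of $[x,x+r]\cap[0,1]$, and set
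\[
g_r(x)=\sum_{k\in\Z}\beta_r(x+k)\,e^{pQ_r(x+k)} .
\]
Note that $\beta_r(x)>0$ precisely for $-r<x<1$. Hence $g_r(x)$ is positive and locally Lipschitz as a function of $(r,x)\in(0,\infty)\times\R/\Z$.

\begin{cor}\label{cor_avg}
For every rational $r>0$ we have $e^{-pH_p(r)}=\int g_r\,d\nu_r$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor_avg} assuming Lemma \ref{lem_recip}]
By the lemma,
\[
J_p(r)^p\int g_r\,d\nu_r=\sum_{x\in q^{-1}\Z}\beta_r(x)e^{pQ_r(x)+p\Phi_r(x)}=\sum_{x\in q^{-1}\Z}\beta_r(x)e^{p\Phi_{-1/r}(x/r)}.
\]
The last exponential has period $r$ in $x$, and $\sum_{k\in\Z}\beta_r(x+kr)=1$. As $x$ runs through $q^{-1}\Z\cap[0,r)$, the point $x/r$ runs through $(rq)^{-1}\Z\cap[0,1)$. Since $rq=\den(-1/r)$, the sum equals $J_p(-1/r)^p$.
\end{proof}

The next two lemmas describe how $\nu_r$ depends on $r$.

\begin{lem}\label{lem_coupling}
There are $\theta\in(0,1)$ and $C>0$, depending only on $p$, with the following property. Let $r,\tilde r\in\Q\cap(0,1)$ have length greater than $K\ge2$, and the same first $K$ partial quotients. Then there are random points $X,\tilde X$ on a common probability space, with laws $\nu_r$ and $\nu_{\tilde r}$, such that $\mathbb{E}\|X-\tilde X\|\le C\theta^K$.
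\end{lem}

\begin{lem}\label{lem_onesided}
Let $p<0$, and let $s$ be a rational with denominator $q$. Let $\nu_s^+$ be the probability measure which gives mass proportional to $e^{pS_N(s,1/(2q))}$ to the point $1/(2q)+Ns$, for $0\le N<q$. Then $\nu_r\to\nu_s$ weakly as $r\uparrow s$, and $\nu_r\to\nu_s^+$ weakly as $r\downarrow s$.
\end{lem}

\subsection{The extremal case}\label{sub_ext}

Let $r>0$ be rational, and let $n\ge1$ be least with $r_n=1$. To a vector $\chi\in\Z^n$ we associate numbers $z_0,\dots,z_n$ and a quadratic form $E$ by
\begin{equation}\label{z_def}
z_n=0,\qquad z_{i-1}=r_{i-1}(z_i+\chi_i),\qquad E(\chi)=\sum_{i=0}^{n-1}\frac{z_i^2}{r_i}.
\end{equation}
We call $\chi$ \emph{admissible} if $\chi_i\equiv b_i\pmod 2$ for all $i$. Since $\chi_i^\circ=0$ for $i>n$, we may regard $\chi^\circ$ as an admissible vector.

\begin{lem}\label{lem_form}
Every admissible $\chi$ satisfies $E(\chi)\ge E(\chi^\circ)$. For $\chi=\chi^\circ$ we have $|z_i|=\xi(r_i)$ for all $i$.
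\end{lem}

\begin{lem}\label{lem_xi}
\begin{enumerate}
\item[(i)] If $r,\tilde r>0$ have the same backward digits $b_1,\dots,b_{k-1}$, then $|\xi(r)-\xi(\tilde r)|\le2\max(w_k,\tilde w_k)$, where $\tilde w_k$ is formed from $\tilde r$.
\item[(ii)] Let $s>0$ be rational. Along the rationals, $\xi$ is left-continuous at $s$, and it has a right limit which differs from $\xi(s)$ by $\pm1/\den(s)$.
\end{enumerate}
\end{lem}

\subsection{Proof of the main results assuming the technical lemmas}\label{sub_assuming}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Let $n\ge1$ be least with $r_n=1$. Call $(x_0,\dots,x_n)$ a \emph{chain} if $x_n=0$, if $-r_i<x_i<1$ for all $i$, and if $x_{i-1}/r_{i-1}-x_i\in\Z$ for $1\le i\le n$. By descending induction, the terms of a chain satisfy $x_i\in\den(r_i)^{-1}\Z$. Conversely, every $x_0\in q^{-1}\Z\cap[0,1)$ starts a chain, obtained by putting $x_i=\{x_{i-1}/r_{i-1}\}$. Hence $\min_NS_N(r)$ is the minimum of $\Phi_r(x_0)$ over all chains.

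Given a chain, put $z_i=2x_i+r_i-1$. Since $r_i\equiv-1/r_{i-1}\pmod1$ and $\Phi_1(0)=0$, applying Lemma \ref{lem_recip} $n$ times gives
\[
8\Phi_r(x_0)=\sum_{i=0}^{n-1}\frac{z_i^2-(1-r_i)^2}{r_i}.
\]
From $1/r_{i-1}=b_i-r_i$ we obtain
\[
\frac{z_{i-1}}{r_{i-1}}-z_i=2\left(\frac{x_{i-1}}{r_{i-1}}-x_i\right)+2-b_i.
\]
Also, $x_n=0$ is equivalent to $z_n=0$, and $-r_i<x_i<1$ is equivalent to $|z_i|<1+r_i$. So the chains correspond through \eqref{z_def} exactly to those admissible vectors for which $|z_i|<1+r_i$ for all $i$. By Lemma \ref{lem_form} and \eqref{xi_bound}, the vector $\chi^\circ$ is one of them, and it gives the smallest value of $\Phi_r(x_0)$. This proves the formula for the minimum. Subtracting the same formula for $r_1$ and using \eqref{symmetries}, we obtain \eqref{H_exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In view of the last identity in \eqref{symmetries}, it suffices to prove, for every $p$, that
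\begin{equation}\label{H_rate}
|H_p(r)-H_p(\tilde r)|\ll_{p,a_1}\theta^K
\end{equation}
when $r$ and $\tilde r$ share their first $K\ge1$ partial quotients. The existence of the limit then follows from Cauchy's criterion, since for each $K$ the rationals close to $\alpha$ share their first $K$ partial quotients with $\alpha$.

Both numbers lie in $I=[1/(a_1+1),1]$, where $H_p$ is bounded by Corollary \ref{cor_avg} or by \eqref{H_exact} and \eqref{xi_bound}. So we may assume that $K$ is large. Replacing $K$ by $K-1$, we may also assume that both numbers have length greater than $K$. By \eqref{cf}, $|r-\tilde r|\le q_K^{-2}\ll2^{-K}$.

Let $p$ be finite. On $I\times\R/\Z$ the function $g_r(x)$ is Lipschitz and bounded away from zero. With $X$ and $\tilde X$ from Lemma \ref{lem_coupling}, Corollary \ref{cor_avg} yields
\[
|H_p(r)-H_p(\tilde r)|\ll_{p,a_1}\mathbb{E}\,|g_r(X)-g_{\tilde r}(\tilde X)|\ll_{p,a_1}|r-\tilde r|+\mathbb{E}\|X-\tilde X\|,
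\]
which gives \eqref{H_rate}.

Let $p=-\infty$. By \eqref{dictionary}, $r$ and $\tilde r$ have a common initial string $b_1,\dots,b_{k-1}$ of backward digits in which at least $K/2-1$ digits after the first are at least $3$. Each of these contributes a factor of at most $1/2$ to $w_k$ and to $\tilde w_k$. Lemma \ref{lem_xi} (i) gives $|\xi(r)-\xi(\tilde r)|\ll2^{-K/2}$, and \eqref{H_rate} follows from \eqref{H_exact}. For $p=\infty$ we apply the same argument to $1/r$ and $1/\tilde r$, which lie in $[1,a_1+1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rat}]
We have $h_{p,\gamma}(r)=-h_{-p,\gamma'}(-r)$, where $\gamma'\in\SL$ acts by $\gamma'x=-\gamma(-x)$. So we may assume $p<0$. Call a function on the rationals \emph{regular} at an irrational point if it has a finite limit there. Call it regular at a rational point if it is left-continuous and has a finite right limit there. Regularity is preserved under linear combinations. It is also preserved under a change of variable by an element of $\SL$ away from its pole, since such a map is locally increasing.

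By \eqref{H_rate}, applied with $p$ and $-p$, and by \eqref{symmetries}, the function $H_p$ is regular at all positive irrationals. At positive rationals it is regular by Corollary \ref{cor_avg} and Lemma \ref{lem_onesided} if $p$ is finite, and by \eqref{H_exact} and Lemma \ref{lem_xi} (ii) if $p=-\infty$. In the latter case $\xi(s)$ and the right limit of $\xi$ at a rational $s>0$ are distinct non-negative numbers, so $H_{-\infty}$ is discontinuous at $s$. The identity $H_p(-1/r)=-H_p(r)$ carries all of this over to the negative axis.

For general $\gamma$ we use the Farey graph, whose vertices are $\Q\cup\{\infty\}$, with $a/b$ and $c/d$ adjacent when $|ad-bc|=1$. This graph is connected. It stays connected when a vertex is removed, because the neighbors of any vertex form a path; those of $\infty$ are the integers. Hence there is a path $\infty=s_0,s_1,\dots,s_k=\gamma^{-1}\infty$ which avoids $\alpha$. If $k=0$, then $\gamma$ is a translation and $h_{p,\gamma}=0$. Otherwise choose $\gamma_j\in\SL$ with $\gamma_js_j=\infty$, where $\gamma_0$ is the identity and $\gamma_k=\gamma$. The point $l_j=\gamma_js_{j+1}$ is adjacent to $\infty$, so it is an integer, and $\gamma_{j+1}r\equiv-1/(\gamma_jr-l_j)\pmod1$. Therefore, near $\alpha$,
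\[
h_{p,\gamma}(r)=\sum_{j=0}^{k-1}H_p(\gamma_jr-l_j).
\]
Since $\alpha\ne s_j,s_{j+1}$, we have $\gamma_j\alpha-l_j\notin\{0,\infty\}$. So every term is regular at $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_quad}]
Choose $l\ge0$ and $m\ge1$ such that $a_{j+2m}=a_j$ for $j>2l$. For large $k$ we have $T^{2l+2m}r^{(k+2m)}=T^{2l}r^{(k)}$, and so
\[
\log\frac{J_p(r^{(k+2m)})}{J_p(r^{(k)})}=\sum_{0\le i<l+m}h_p\bigl(T^{2i}r^{(k+2m)}\bigr)-\sum_{0\le i<l}h_p\bigl(T^{2i}r^{(k)}\bigr).
\]
By Theorem \ref{thm_main}, the right-hand side equals $2m\log\lambda+O(\theta^k)$ for some $\lambda>0$. Thus $\log J_p(r^{(k)})-k\log\lambda$ converges, with error $O(\theta^k)$, along each residue class modulo $2m$.
\end{proof}

\subsection{The technical proofs}\label{sub_tech}

\subsubsection{Proof of Lemma \ref{lem_recip}}

Write $x=Nr-M$ with integers $0\le N<q$ and $M$. From $-r<x<1$ we get $0\le M<rq$, as well as $\lfloor Nr\rfloor\le M$ and $\lfloor M/r\rfloor\le N$. No lattice point $(n,m)\in[1,N]\times[1,M]$ lies on the line $m=nr$. Counting the points on either side of this line gives
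\[
\sum_{n=1}^N\lfloor nr\rfloor+\sum_{m=1}^M\lfloor m/r\rfloor=NM.
\]
Consequently
\[
S_N(r)+S_M(1/r)=\frac{rN(N+1)}2+\frac{M(M+1)}{2r}-\frac{N+M}2-NM=\frac{x^2}{2r}+\frac x2-\frac x{2r}=-Q_r(x).
\]
Now $\Phi_r(x)=S_N(r)$. Since $x/r\equiv-M/r\pmod1$, we also have $\Phi_{-1/r}(x/r)=S_M(-1/r)=-S_M(1/r)$. \qed

\subsubsection{Proof of Lemma \ref{lem_coupling}}

Let $N\in\{0,\dots,\den(r)-1\}$ be random, with probabilities proportional to $e^{pS_N(r)}$, and let $c_j$ be its Ostrowski digits. Objects formed from $\tilde r$ carry a tilde. The numbers $a_j$, $q_j$ and $m_j$ with $j\le K$ are common to $r$ and $\tilde r$. We will couple $N$ and $\tilde N$, and take $X=Nr$ and $\tilde X=\tilde N\tilde r$.

\medskip
\noindent\emph{Construction of the coupling.} First sample the digits with index greater than $K$, independently for $N$ and $\tilde N$. Then carry out steps $j=K,K-1,\dots,1$. In step $j$ we sample $c_j$ and $\tilde c_j$, each according to its conditional law given the higher digits of the same integer. This ensures that $N$ and $\tilde N$ have the right laws. The joint law in step $j$ depends on a counter $M_j\in\{-1,0,1,\dots\}$, which starts at $M_K=-1$.
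\begin{itemize}
\item If $M_j=-1$, the two digits are sampled independently. The step is a success if $c_j<a_j$ and $\tilde c_j<a_j$.
\item If $M_j\ge0$, they are sampled from a maximal coupling of the two conditional laws. The step is a success if $c_j=\tilde c_j$.
\end{itemize}
After a success we put $M_{j-1}=M_j+1$, and after a failure we put $M_{j-1}=-1$. We claim that, conditionally on any past with $M_j=m$, step $j$ is a success with probability at least $\pi_m$, where
\begin{equation}\label{pi_def}
\pi_{-1}=\bigl(1+e^{2|p|}\bigr)^{-2},\qquad\pi_m=\exp\bigl(-12|p|\,2^{-m/2}\bigr)\quad(m\ge0).
\end{equation}

\medskip
\noindent\emph{The case $m=-1$.} Fix the digits above position $j$. The map $N\mapsto N-q_{j-1}$ sends the integers with $c_j=a_j$ injectively to integers with $c_j=a_j-1$, and changes no other digit. By \eqref{DK} it changes $S_N(r)$ by at most $2$. Hence the event $c_j<a_j$ has conditional probability at least $(1+e^{2|p|})^{-1}$. The same holds for $\tilde c_j$, and the claim follows by independence.

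\medskip
\noindent\emph{The case $m\ge0$.} Here $j+m<K$, and $c_i=\tilde c_i$ for $j<i\le j+m$. Moreover $\ell_j=\tilde\ell_j$: for $m=0$ both $c_{j+1}$ and $\tilde c_{j+1}$ are smaller than $a_{j+1}$, and for $m\ge1$ they are equal. By \eqref{block}, the conditional laws of $N-N_j$ and $\tilde N-\tilde N_j$ therefore live on the same set $\{0,\dots,\ell_j-1\}$. They give the point $n$ masses proportional to
\[
\exp\bigl(p(S_n(r)+nt_j)\bigr)\qquad\text{and}\qquad\exp\bigl(p(S_n(\tilde r)+n\tilde t_j)\bigr),
\]
respectively. For $0<i<q_K$ we have $\lfloor ir\rfloor=\lfloor i\tilde r\rfloor$, and hence $|S_n(r)-S_n(\tilde r)|\le q_j^2/q_K^2$. From \eqref{t_def} and \eqref{block} we get
\[
|t_j-\tilde t_j|\le|t_{j+m}|+|\tilde t_{j+m}|+|r-\tilde r|\sum_{j<i\le j+m}c_iq_{i-1}\le\frac3{q_{j+m}}.
\]
So the two exponents differ by at most $4|p|q_j/q_{j+m}$, which is at most $6|p|2^{-m/2}$ by \eqref{cf}. After normalization, each of the two laws is pointwise at least $\pi_m$ times the other. The same is then true for the conditional laws of $c_j$ and $\tilde c_j$, since in both cases the digit equals $\lfloor n/q_{j-1}\rfloor$. A maximal coupling thus succeeds with probability at least $\pi_m$, as claimed.

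\medskip
\noindent\emph{Late failures are unlikely.} For $2^{-1/2}<\rho\le1$ and $m\ge-1$, put
\[
V(m)=\sum_{i\ge m}\rho^{-(i-m+1)}\,\pi_m\cdots\pi_{i-1}(1-\pi_i).
\]
The series converges because $1-\pi_i\ll_p2^{-i/2}$, and
\begin{equation}\label{V_rec}
\rho V(m)=1-\pi_m+\pi_mV(m+1).
\end{equation}
For $\rho=1$ the series telescopes to $1-\prod_{i\ge m}\pi_i$. Comparing with this case, we obtain
\[
V(m)\le1-\prod_{i\ge-1}\pi_i+O_p\Biggl(\sum_{l\ge0}\bigl(\rho^{-(l+1)}-1\bigr)2^{-l/2}\Biggr),
\]
uniformly in $m$. The infinite product is positive, and the last sum tends to $0$ as $\rho\to1$. We can therefore fix $\rho=\rho(p)<1$ such that $V(m)\le1$ for all $m$.

If $M_j=m$ and the conditional probability of success is $P\ge\pi_m$, then the conditional expectation of $V(M_{j-1})$ is
\[
PV(m+1)+(1-P)V(-1)\le1-P\bigl(1-V(m+1)\bigr)\le1-\pi_m+\pi_mV(m+1)=\rho V(m).
\]
Hence $\mathbb{E}V(M_j)\le\rho^{K-j}$. By \eqref{V_rec} we have $1-\pi_m\le V(m)$, so step $j$ fails with probability at most $\rho^{K-j}$.

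Let $k=\lfloor K/2\rfloor$. With probability $1-O_p(\rho^{K/2})$, all of the steps $k+1,k,\dots,1$ are successes. In that event $c_i=\tilde c_i$ for all $i\le k$. Thus $N-N_k=\tilde N-\tilde N_k<q_k$, and \eqref{block} gives
\[
\|Nr-\tilde N\tilde r\|\le|t_k|+|\tilde t_k|+q_k|r-\tilde r|\le\frac3{q_k}\ll2^{-K/4}.
\]
This proves the lemma with $\theta=\rho^{1/2}$. \qed

\subsubsection{Proof of Lemma \ref{lem_onesided}}

By compactness it is enough to identify an arbitrary weak limit $\nu$ of the measures $\nu_r$ along a sequence $r\uparrow s$ or $r\downarrow s$. By \eqref{Phi}, every function $f$ on $\R/\Z$ satisfies
\[
\int f(x)e^{-p\saw{x}}\,d\nu_r(x)=\int f(x+r)\,d\nu_r(x).
\]
If $f$ is continuous and $f(0)=0$, then the integrand on the left is continuous, and we may pass to the limit. It follows that the measure $e^{-p\saw{x}}d\nu(x)$ and the translate of $\nu$ by $s$ agree away from $0$. By iteration,
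\begin{equation}\label{quasi}
\nu(B+Ns)=\int_Be^{pS_N(s,x)}\,d\nu(x)
\end{equation}
for all Borel sets $B\subset\R/\Z$ which avoid the points $-s,\dots,-Ns$.

Take $N=q$ and use the identity $S_q(s,x)=\saw{qx}$. We find that $\saw{qx}=0$ for $\nu$-almost all $x$. So $\nu$ is carried by the orbits of $0$ and $1/(2q)$ under the rotation by $s$. Applying \eqref{quasi} with $N<q$ to $B=\{0\}$ and to $B=\{1/(2q)\}$, we conclude that $\nu$ is a convex combination of $\nu_s$ and $\nu_s^+$.

To decide which of the two occurs, write $r=s+\eta$ and $R=\lfloor1/(2q^2|\eta|)\rfloor$. For $1\le m\le q$, comparison of a Riemann sum with an oriented integral gives
\[
\sum_{k=0}^{R-1}\saw{x+(m+kq)r}=\sum_{k=0}^{R-1}\saw{x+mr+kq\eta}=\frac1{q\eta}\int_x^{x+Rq\eta}\saw{y+ms}\,dy+O(1).
\]
Here we used that $\saw{\cdot}$ has bounded variation, and that $|mr-ms|\le q|\eta|$. We sum over $m$, and note that $Rq^2\eta=\pm1/2+O_q(|\eta|)$. Uniformly in $x$, this yields
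\[
S_{Rq}(r,x)=\frac1{q^2\eta}\int_{qx}^{qx\pm1/2}\saw{y}\,dy+O_q(1)=\frac{\|qx\|-1/4}{2q^2\eta}+O_q(1).
\]
By \eqref{Phi} we have $\int e^{pS_{Rq}(r,x)}d\nu_r(x)=1$, and therefore
\[
\int\exp\left(\frac{p\,(\|qx\|-1/4)}{2q^2\eta}\right)d\nu_r(x)\ll_{p,q}1.
\]
If $r\uparrow s$, then $p/\eta\to+\infty$. So the $\nu_r$-measure of the open set $\{\|qx\|>3/8\}$ tends to $0$. This set is then $\nu$-null, and $\nu=\nu_s$. If $r\downarrow s$, then $p/\eta\to-\infty$, and the same argument with the set $\{\|qx\|<1/8\}$ gives $\nu=\nu_s^+$. \qed

\subsubsection{Proof of Lemma \ref{lem_form}}

The recursion in \eqref{z_def} can be written as $w_{i-1}z_{i-1}=w_i(z_i+\chi_i)$. Hence $w_iz_i=\sum_{j>i}\chi_jw_j$, and the second assertion follows from \eqref{xi_tail}. By \eqref{u_facts} we have $\sum_{0\le i<k}1/(w_iw_{i+1})=u_k/w_k$, so that
\[
E(\chi)=\sum_{i=0}^{n-1}\frac1{w_iw_{i+1}}\Bigl(\sum_{j>i}\chi_jw_j\Bigr)^2=\sum_{k,l=1}^n\chi_k\chi_l\,u_{\min(k,l)}\,w_{\max(k,l)}.
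\]
Put $v_j=w_j-w_{j+1}$ for $1\le j<n$, and $v_n=w_n$. Substituting $u_k=\sum_{1\le i\le k}(u_i-u_{i-1})$ and $w_l=\sum_{l\le j\le n}v_j$, we arrive at
\[
E(\chi)=\sum_{1\le i\le j\le n}(u_i-u_{i-1})\,v_j\,(\chi_i+\dots+\chi_j)^2.
\]
All coefficients here are non-negative. For admissible $\chi$, the sum $\chi_i+\dots+\chi_j$ has the same parity as $\chi^\circ_i+\dots+\chi^\circ_j$. The latter sum lies in $\{-1,0,1\}$, because the non-zero entries of $\chi^\circ$ are $+1$ and $-1$ in turn. So each square is at least as large for $\chi$ as it is for $\chi^\circ$. \qed

\subsubsection{Proof of Lemma \ref{lem_xi}}

(i) The numbers $u_0,\dots,u_k$ are the same for $r$ and $\tilde r$, and the recursion for $w_i$ shows that $w_i-\tilde w_i=u_i(r-\tilde r)$ for $i\le k$. The entries $\chi_i^\circ$ with $i<k$ are also the same. Since the $u_i$ are non-negative and non-decreasing, we have $|\sum_{i<k}\chi_i^\circ u_i|\le u_k$, and therefore
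\[
\Bigl|\sum_{i<k}\chi^\circ_i(w_i-\tilde w_i)\Bigr|\le u_k|r-\tilde r|=|w_k-\tilde w_k|.
\]
The remaining parts of the alternating series for $\xi(r)$ and $\xi(\tilde r)$ are bounded in modulus by $w_k$ and $\tilde w_k$. The three bounds add up to $2\max(w_k,\tilde w_k)$.

(ii) We first show that
\begin{equation}\label{xi_near_one}
\xi(r)\le1-r\qquad\text{for all rational } r\in(0,1],
\end{equation}
by induction on the denominator. For $r=1$ both sides vanish. Let $r<1$. If $b_1$ is odd, then $r\le1/2$, and \eqref{xi_bound} applies. If $b_1$ is even, then
\[
\xi(r)=r\,\xi(r_1)\le r(1-r_1)=1-(b_1-1)r\le1-r.
\]

Now let $b_1,b_2,\dots$ be the backward digits of $s$, and let $n\ge1$ be least with $s_n=1$. By \eqref{xi_tail}, for every $r>0$ the series for $\xi(r)$ differs from the sum of its terms with index at most $n$ by $\pm w_n\xi(r_n)$. The first backward digit of $x$ equals $b$ precisely when $1/b<x\le1/(b-1)$, with no upper bound for $b=1$, and $x\mapsto b-1/x$ is continuous and increasing on this interval. The point $s_{n-1}$ is the right endpoint of its interval, while $s_0,\dots,s_{n-2}$ are interior points of theirs.

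As $r\uparrow s$, the first $n$ digits of $r$ are therefore eventually $b_1,\dots,b_n$, and $r_n\to1$. As $r\downarrow s$, they are eventually $b_1,\dots,b_{n-1},b_n-1$, and $r_n\to0$. In both cases $w_1,\dots,w_n$ tend to their values at $s$, and $\xi(r_n)\to0$ by \eqref{xi_near_one} and \eqref{xi_bound}, respectively. So the left limit is $\xi(s)$. In the right limit only the parity of the $n$-th digit has changed, which adds or removes a last term $\pm w_n=\pm1/\den(s)$. \qed

\begin{thebibliography}{99}

\bibitem{AB} C.~Aistleitner and B.~Borda. A conjecture of Zagier and the value distribution of quantum modular forms. arXiv:2110.07407.

\bibitem{AH} C.~Aistleitner and M.~Hauke. On the behavior of the colored Jones polynomial of the figure-eight knot under modular transformations. arXiv:2510.02188.

\bibitem{BaSch} C.~Baxa and J.~Schoissengeier. Minimum and maximum order of magnitude of the discrepancy of $(n\alpha)$. \emph{Acta Arith.}, 68:281--290, 1994.

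\bibitem{Be} J.~Beck. \emph{Probabilistic Diophantine Approximation. Randomness in Lattice Point Counting}. Springer, Cham, 2014.

\bibitem{Bo} B.~Borda. Limit laws of maximal Birkhoff sums for circle rotations via quantum modular forms. \emph{Int. Math. Res. Not. IMRN}, 2023.

\bibitem{BFG} X.~Bressaud, R.~Fern\'andez, and A.~Galves. Decay of correlations for non-H\"olderian dynamics. A coupling approach. \emph{Electron. J. Probab.}, 4, paper no.~3, 1999.

\bibitem{BrSh} T.~C. Brown and P.~J.-S. Shiue. Sums of fractional parts of integer multiples of an irrational. \emph{J. Number Theory}, 50:181--192, 1995.

\bibitem{CG} J.-P. Conze and Y.~Guivarc'h. Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique. \emph{Colloq. Math.}, 84/85:457--480, 2000.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood. Some problems of Diophantine approximation: the lattice-points of a right-angled triangle. \emph{Proc. London Math. Soc. (2)}, 20:15--36, 1922. Second memoir: \emph{Abh. Math. Sem. Univ. Hamburg}, 1:212--249, 1922.

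\bibitem{He} E.~Hecke. \"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins. \emph{Abh. Math. Sem. Univ. Hamburg}, 1:54--76, 1922.

\bibitem{Her} M.~R. Herman. Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 49:5--233, 1979.

\bibitem{Os} A.~Ostrowski. Bemerkungen zur Theorie der Diophantischen Approximationen. \emph{Abh. Math. Sem. Univ. Hamburg}, 1:77--98, 1922.

\bibitem{RS} A.~M. Rockett and P.~Sz\"usz. \emph{Continued Fractions}. World Scientific, River Edge, NJ, 1992.

\bibitem{Sch} J.~Schoissengeier. Absch\"atzungen f\"ur $\sum_{n\le N}B_1(n\alpha)$. \emph{Monatsh. Math.}, 102:59--77, 1986.

\bibitem{Za} D.~Zagier. Quantum modular forms. In \emph{Quanta of Maths}, volume 11 of \emph{Clay Math. Proc.}, pages 659--675. Amer. Math. Soc., Providence, RI, 2010.

\end{thebibliography}

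\end{document}
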